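\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{pr}{Proposition}
\numberwithin{equation}{section}
\newcommand{\ve}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{The Heun operator and a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Gr\"unbaum, Vinet and Zhedanov that
characterizes the Heun operator by its tridiagonal action on the Jacobi
polynomials. It rests on the observation that a second-order differential
operator which is tridiagonal on orthogonal polynomials is determined by its
values on $1$ and $x$. No structure relation or elimination of derivatives is
needed. The Laguerre and Hermite cases are covered by the same argument.
\end{abstract}

\maketitle

\section{Introduction}

Our aim is to simplify the proof of the main theorem of Gr\"unbaum, Vinet and
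Zhedanov \cite{GVZ}. Let $L$ be the hypergeometric operator and $X$ the
multiplication by $x$. The theorem has two parts. First, the bilinear
combinations of $L$ and $X$ are tridiagonal on the Jacobi polynomials and give
the generic Heun operator. Second, every second-order differential operator
which is tridiagonal on the Jacobi polynomials is such a combination
\cite[Proposition 1]{GVZ}. The first part is a substitution, and the work lies
in the second.

Three-term recurrences for hypergeometric expansions of Heun functions are
classical \cite{Erd}. The theorem places them within the method of
tridiagonalization \cite{IK}, \cite{GIVZ}, and it is the starting point of the
theory of algebraic Heun operators and their use in time and band limiting
\cite{GVZ2}, \cite{BVZ}. The proof in \cite{GVZ} builds on ideas of Ismail and
Koelink \cite{IK}. It bounds the degrees of the coefficients of the operator,
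removes the second derivative with the Jacobi differential equation, removes
the first derivative with the structure relation, and recovers the coefficients
from the absence of poles in a certain rational function. Vinet and Zhedanov
\cite[Section 2]{VZ} derive the degree bounds by testing on $1,x,x^2$, and
quote \cite{GVZ} for the characterization by Jacobi polynomials. The degree
bounds alone leave a space of dimension nine, while the bilinear combinations
form a space of dimension five.

We shall not solve for the coefficients at all. We show that there is room for
at most five independent tridiagonal operators, and five are already at hand.
This plan, including the count $5=2+3$ obtained from the first two basis
vectors, is due to Nomura and Terwilliger \cite{NT}, who used it for the
finite-dimensional analogue of the theorem on Leonard pairs. The analogy between
the two statements is noted in \cite{GVZ2}. The main step in \cite{NT} is to
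show that the values on those two vectors determine the operator, which is done
by a minimal-index argument involving two eigenbases and an antiautomorphism.
Our contribution is that for differential operators this step follows at once
from the fact that every polynomial is a second derivative. No result of
\cite{GVZ} or \cite{NT} is used. The Racah--Heun algebra and its
representations, also studied in \cite{GVZ}, are not discussed here.

Section 2 contains the dimension count. Section 3 specializes it to the Jacobi
polynomials and identifies the Heun equation, which completes the proof. Two
supplements follow. Section 4 removes the orthogonality assumption of
\cite{GVZ}, and Section 5 treats the Laguerre and Hermite operators. Brief
concluding remarks form Section 6.

\section{Tridiagonal operators}

As in \cite[Section 2]{GVZ}, let $P_n(x)=x^n+O(x^{n-1})$, $n=0,1,2,\dots$, be
orthogonal polynomials. Positivity is not required. We only ask for a linear
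functional $\av{\,\cdot\,}$ on $\mathbb C[x]$ such that
\begin{equation}\label{ort}
\av{P_nP_m}=h_n\delta_{nm},\qquad h_n\ne0 .
\end{equation}
Assume also that
\begin{equation}\label{eig}
LP_n=\lambda_nP_n,\qquad L=\sigma(x)\partial_x^2+\theta(x)\partial_x ,
\end{equation}
where $\sigma\neq0$ and $\theta$ are polynomials.

Consider a differential operator
\begin{equation}\label{ABC}
M=A(x)\partial_x^2+B(x)\partial_x+C(x),
\end{equation}
whose coefficients are arbitrary complex-valued functions on an interval. We
call $M$ \emph{tridiagonal} if
\begin{equation}\label{tri}
MP_n\in\operatorname{span}\{P_{n-1},P_n,P_{n+1}\},\qquad n=0,1,2,\dots,
\end{equation}
with $P_{-1}=0$. The tridiagonal operators of the form \eqref{ABC} make up a
vector space $\mathcal T$.

The operator $X$ belongs to $\mathcal T$, because orthogonal polynomials obey a
recurrence relation
\begin{equation}\label{rec}
xP_n=P_{n+1}+b_nP_n+u_nP_{n-1}.
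\end{equation}
Since $L$ is diagonal, $\mathcal T$ contains all the operators
\begin{equation}\label{bil}
M=\tau_1XL+\tau_2LX+\tau_3X+\tau_4L+\tau_0 .
\end{equation}
By the product rule $LX=XL+2\sigma\partial_x+\theta$, so \eqref{bil} reads
\begin{equation}\label{expl}
M=\bigl((\tau_1+\tau_2)x+\tau_4\bigr)L+\tau_2\,(2\sigma\partial_x+\theta)
+\tau_3x+\tau_0 .
\end{equation}
If this operator is zero, the coefficient of $\partial_x^2$ gives
$\tau_1+\tau_2=\tau_4=0$, that of $\partial_x$ then gives $\tau_2=0$, and what
remains gives $\tau_3=\tau_0=0$. The operators \eqref{bil} therefore form a
five-dimensional subspace of $\mathcal T$. It is the whole of $\mathcal T$.

\begin{pr}\label{count}
Every tridiagonal operator \eqref{ABC} has the form \eqref{bil}, with unique
constants $\tau_0,\dots,\tau_4$.
\end{pr}

\begin{proof}
It suffices to show that $\dim\mathcal T\le5$, and hence that the linear map
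\[
\mathcal T\to\operatorname{span}\{P_0,P_1\}\oplus
\operatorname{span}\{P_0,P_1,P_2\},\qquad M\mapsto(MP_0,\,MP_1),
\]
is injective. Suppose that $MP_0=MP_1=0$. Then $C=B=0$, so $M=A\partial_x^2$,
and $A=\frac12M(x^2)$ is a polynomial. For $n\ge2$, relation \eqref{tri} shows
that $MP_n$ is orthogonal to $P_0=1$. Thus $\av{MP_n}=0$ for all $n$, that is,
\[
\av{Af''}=0\qquad\text{for every polynomial } f .
\]
Every polynomial is a second derivative, so $A$ is orthogonal to all the $P_k$.
By \eqref{ort}, $A=0$.
\end{proof}

The additive constant $\tau_0$ is not written in \cite{GVZ} but is included in
\cite{GVZ2}. It is needed because the identity is tridiagonal, and it only
shifts the eigenvalues of $M$.

\section{The Heun operator}

Now take the hypergeometric operator
\begin{equation}\label{hyp}
L=x(1-x)\partial_x^2+\bigl(\gamma-(\gamma+\delta)x\bigr)\partial_x,
\qquad \gamma,\delta\in\mathbb C .
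\end{equation}
In the notation of \cite{GVZ}, $\nu_1=-\gamma-\delta$ and $\nu_2=\gamma$. We
recall the standard facts on Jacobi polynomials \cite{Chi}, \cite{KLS}. For
$\gamma+\delta\notin\{0,-1,-2,\dots\}$, the monic Jacobi polynomials with
parameters $\omega_1=\gamma-1$, $\omega_2=\delta-1$ are
\begin{equation}\label{jac}
P_n(x)=\sum_{k=0}^n(-1)^{n-k}\binom nk
\frac{(\gamma+k)_{n-k}}{(\gamma+\delta+n+k-1)_{n-k}}\,x^k ,
\end{equation}
where $(a)_j=a(a+1)\cdots(a+j-1)$. They satisfy \eqref{eig} with
$\lambda_n=-n(n+\gamma+\delta-1)$. They are orthogonal in the sense of
\eqref{ort} exactly when, in addition, $\gamma,\delta\notin\{0,-1,-2,\dots\}$.
For $\gamma,\delta>0$ the functional is
$\av f=\int_0^1f(x)\,x^{\gamma-1}(1-x)^{\delta-1}dx$.

The Heun equation \cite{Ron} is
\begin{equation}\label{heun}
\psi''+\left(\frac\gamma x+\frac\delta{x-1}+\frac\ve{x-d}\right)\psi'
+\frac{\alpha\beta x-q}{x(x-1)(x-d)}\,\psi=0,
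\end{equation}
with $\alpha+\beta+1=\gamma+\delta+\ve$. The theorem of \cite{GVZ} can now be
stated and proved.

\begin{pr}\label{main}
Let $L$ be the operator \eqref{hyp}.
\begin{enumerate}
\item[(i)] Suppose that $\gamma,\delta,\gamma+\delta\notin\{0,-1,-2,\dots\}$. A
differential operator $M$ of order at most two is tridiagonal on the Jacobi
polynomials \eqref{jac} if and only if it has the form \eqref{bil}.
\item[(ii)] For any $\gamma,\delta$, let $M$ be given by \eqref{bil} with
$\tau_1+\tau_2=1$. Then $M\psi=\lambda\psi$ is the Heun equation \eqref{heun}
with
\begin{equation}\label{par}
d=-\tau_4,\quad \ve=2\tau_2,\quad \alpha\beta=(\gamma+\delta)\tau_2-\tau_3,
\quad q=\gamma\tau_2+\tau_0-\lambda .
\end{equation}
Every Heun equation arises in this way, even with $\tau_0=0$.
\end{enumerate}
\end{pr}

\begin{proof}
Part (i) is the result of Section 2 for the polynomials \eqref{jac}. For (ii),
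write $M$ as in \eqref{expl} and divide $(M-\lambda)\psi=0$ by
$(x-d)\sigma=-x(x-1)(x-d)$. Since $\theta/\sigma=\gamma/x+\delta/(x-1)$, the
result is \eqref{heun} with the parameters \eqref{par}. The numbers
$\alpha,\beta$ are found from their prescribed sum and product. Conversely, for
given $d,\ve,\alpha\beta,q$, the equations \eqref{par} determine
$\tau_4,\tau_2,\tau_3$ and $\tau_0-\lambda$ in turn.
\end{proof}

Any operator \eqref{bil} with $\tau_1+\tau_2\ne0$ can be rescaled so that
$\tau_1+\tau_2=1$, and the four singular points $0,1,d,\infty$ are then distinct
unless $\tau_4\in\{0,-1\}$. This is the generic situation of \cite{GVZ}. Part
(i) also covers the case $\tau_1+\tau_2=0$, which is set aside there. In that
case \eqref{expl} gives an equation of confluent Heun form if $\tau_4\ne0$, and
an operator of order at most one if $\tau_4=0$.

\section{Non-orthogonal Jacobi polynomials}

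The proof of the theorem is complete. We add that orthogonality, which is a
standing assumption in \cite{GVZ}, can be dropped if the operator is evaluated
on a different pair of polynomials.

\begin{pr}\label{exc}
Proposition \ref{main}\,{\rm(i)} holds under the sole condition
$\gamma+\delta\notin\{0,-1,-2,\dots\}$.
\end{pr}

\begin{proof}
The coefficients of \eqref{jac} are continuous in $\gamma,\delta$ on this
domain, and so are the coefficients of $xP_n$ in the monic basis $P_k$. Hence
\eqref{eig} and \eqref{rec} persist, and the operators \eqref{bil} still form a
five-dimensional subspace of $\mathcal T$.

Fix an integer $N\ge5+|\gamma|+|\delta|$ and put $Q=P_N'$. Differentiation of
\eqref{eig} gives
\[
\sigma Q''+(\sigma'+\theta)Q'=(\lambda_N+\gamma+\delta)\,Q .
\]
Let $c$ be a zero of $Q$ of multiplicity $m\ge1$. The lowest power of $x-c$ in
this equation shows that $m=-\gamma$ if $c=0$, that $m=-\delta$ if $c=1$, and
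that $m=1$ otherwise. So $Q$ has at least $N-1-|\gamma|-|\delta|\ge4$ distinct
zeros.

By \eqref{tri}, the map $M\mapsto(MP_0,MP_N)$ sends $\mathcal T$ into a space of
dimension $2+3$. Let $M$ be in its kernel, so that $C=0$ and $AQ'+BQ=0$. By
\eqref{tri} for $n\le2$, the functions $B=M(x)$ and $A=\frac12M(x^2)-xB$ are
polynomials of degree at most $2$ and $3$. Now $B=-AQ'/Q$, and $Q'/Q$ has a pole
at each zero of $Q$. Thus $A$ has at least four zeros, which forces $A=0$ and
then $B=0$. Therefore $\dim\mathcal T\le5$.
\end{proof}

The last paragraph uses \eqref{tri} only for $n=0,1,2,N$. If neither $\gamma$
nor $\delta$ is a negative integer, all the zeros of $Q$ are simple and $N=5$
will do. In that case the four relations \eqref{tri} with $n=0,1,2,5$ imply all
the others.

\section{The Laguerre and Hermite operators}

Proposition \ref{count} applies as it stands to the Laguerre polynomials, for
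which $\sigma=x$ and $\theta=a+1-x$ with $a\notin\{-1,-2,\dots\}$, and to the
Hermite polynomials, for which $\sigma=1$ and $\theta=-2x$. In both cases the
bilinear combinations considered in \cite[Section 6]{GVZ} exhaust, up to an
additive constant, the tridiagonal operators of order at most two.

Put $\tau_1+\tau_2=1$ and $d=-\tau_4$ in \eqref{expl}. In the Laguerre case
$M\psi=\lambda\psi$ becomes
\[
\psi''+\left(\frac{a+1}{x}+\frac{2\tau_2}{x-d}-1\right)\psi'
+\frac{(\tau_3-\tau_2)x+(a+1)\tau_2+\tau_0-\lambda}{x(x-d)}\,\psi=0 ,
\]
which for $d\ne0$ is the confluent Heun equation in the variable $x/d$. In the
Hermite case it becomes
\[
\psi''+\left(\frac{2\tau_2}{x-d}-2x\right)\psi'
+\frac{(\tau_3-2\tau_2)x+\tau_0-\lambda}{x-d}\,\psi=0 ,
\]
which, in the terminology of \cite{Ron}, is the biconfluent Heun equation in the
variable $x-d$.

\section{Conclusion}

The characterization of the Heun operator comes from two matching bounds.
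Orthogonality alone allows at most five independent tridiagonal differential
operators of order at most two, whatever the polynomials are. The differential
equation \eqref{eig} supplies five, namely $1$, $X$, $L$, $XL$ and $LX$. The
explicit form of the hypergeometric operator is needed only at the end, to read
off the parameters of the Heun equation.

\end{document}
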